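\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\KN}{\mathrm{KN}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title[Kakeya--Nikodym estimates in higher rank]{Sharp Kakeya--Nikodym estimates for joint eigenfunctions in higher rank}
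\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kakeya--Nikodym estimates on irreducible symmetric spaces of noncompact type and rank at least two, and on their compact quotients. Below the critical exponent, the $L^p$ norm of a joint eigenfunction with regular spectral parameter is controlled by its mass near maximal flats. In the local form of the estimate, the power of this mass is optimal near both ends of the subcritical range.

On small balls in $\SL(r+1,\R)/\SO(r+1)$, we show that the analogue of the Blair--Sogge $L^4$ inequality holds exactly when $p\le2+4/(r+1)$. For $r=2$ we find the optimal power on such balls for every subcritical $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Kakeya--Nikodym estimates for joint eigenfunctions}
Let $G$ be a connected noncompact simple Lie group with finite center, and let $X=G/K$ be its symmetric space. Write $n$ for the dimension of $X$ and $r\ge2$ for its rank, and put $d=n-r$. We consider joint eigenfunctions $\psi$ of the invariant differential operators on $X$ with spectral parameter $\la\nu$. Here $\la\ge1$, and $\nu$ lies in a fixed compact subset of the open Weyl chamber.

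On a compact quotient $M=\Gamma\backslash X$, Marshall \cite{M16} extended Sogge's estimates \cite{S88} to such functions; see also \cite{HHH}. For small exponents his bound is
\begin{equation}\label{marshall}
\|\psi\|_{L^p(M)}\lesssim\la^{\frac d2(\frac12-\frac1p)}\|\psi\|_{L^2(M)},\qquad 2\le p<p_c:=2\,\frac{n+r}{n-r}.
\end{equation}
Among spectral clusters, it is attained by beams that concentrate near a maximal flat. One would like to know whether this is the only way to attain it, and how much is gained when no such concentration occurs.

For the Laplacian on a general manifold, with geodesics in place of flats, these questions have been studied since the work of Bourgain \cite{B09} and Sogge \cite{S11}. Blair and Sogge \cite{BS15a} answered the first in all dimensions. On surfaces they proved \cite{BS15b}
\begin{equation}\label{BS}
\|\psi\|_4\lesssim_\e\la^\e\|\psi\|_2^{1/2}\|\psi\|_{\KN}^{1/2},
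\end{equation}
where the last norm is the largest $L^2$ average over a geodesic tube of radius $\la^{-1/2}$. Higher-dimensional versions were obtained in \cite{BS17,GWX}. Recently Liu and Xi \cite{LX} reached the optimal power $1-2/p$ of this norm for $p\le2+4/(n+1)$. These results use a single operator and do not detect improvements of \eqref{marshall}. To our knowledge, no estimate of this kind was available in higher rank.

For $\la^{-1}\le\ell\le1$, an \emph{$\ell$-tube} is the $(\ell/\la)^{1/2}$-neighborhood of a disc of radius $\ell$ in a maximal flat of $X$. Its volume is comparable to $v_\ell:=\ell^r(\ell/\la)^{d/2}$. For a function on $M$, lifted to $X$, set
\[
\|\psi\|_{\KN}^2=\sup_{T\text{ a $1$-tube}}\ \la^{d/2}\int_T|\psi|^2 .
\]

Our exponents depend on two invariants of the restricted root system. Fix any ordering $\alpha_1,\dots,\alpha_r$ of the simple roots. Let $\Sigma_i$ consist of the positive roots that involve $\alpha_i$ but none of $\alpha_1,\dots,\alpha_{i-1}$, and let $d_i$ be the sum of their multiplicities $m_\alpha$. For a nonempty proper set $I$ of simple roots, let $d_I$ be the sum of the multiplicities of the positive roots in the span of $I$. Put
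\[
m=\max\{d_1,\,d_2+1,\dots,d_r+1\},\qquad m'=\max_I d_I/|I| .
\]
We have $m'<d/r\le m$ (Remark \ref{roots}). For $\SL(r+1,\R)$ with the usual ordering, $m=r$ and $m'=r/2$. Define $\theta(p)=\min\{\theta_1,\theta_2,\theta_3\}$, where
\[
\theta_1=1-\frac2p,\qquad
\theta_2=\frac{4/p-m'\theta_1}{m+1-m'},\qquad
\theta_3=\frac4p-\frac dr\,\theta_1 .
\]
Thus $\theta>0$ on $(2,p_c)$. Moreover, $\theta=\theta_1$ for $p\le2+4/(m+1)$, and $\theta=\theta_3$ in a left neighborhood of $p_c$.

\begin{theorem}[Kakeya--Nikodym estimates in higher rank]\label{main}
For $2\le p\le p_c$, $\theta=\theta(p)$ and every $\e>0$,
\[
\|\psi\|_{L^p(M)}\lesssim_\e\la^{\frac d4(1-\frac2p-\theta)+\e}\,\|\psi\|_{L^2(M)}^{1-\theta}\|\psi\|_{\KN}^{\theta}.
\]
In particular, for $2\le p\le 2+4/(m+1)$,
\[
\|\psi\|_{L^p(M)}\lesssim_\e\la^\e\|\psi\|_{L^2(M)}^{2/p}\|\psi\|_{\KN}^{1-2/p}.
\]
\end{theorem}

H\"older's inequality gives $\|\psi\|_{\KN}\lesssim\la^{d/(2p)}\|\psi\|_{L^p(M)}$, so the theorem has the following consequence.

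\begin{corollary}[Concentration near flats]\label{iff}
Let $2<p<p_c$. A family of $L^2$-normalized joint eigenfunctions on $M$ satisfies \eqref{marshall} with a power saving if and only if $\|\psi\|_{\KN}\lesssim\la^{d/4-c}$ for some $c>0$.
\end{corollary}

Restrictions to flats are accessible to arithmetic amplification \cite{M15}, which is one reason to seek such a criterion.

\subsection{Local estimates and their optimality}
Theorem \ref{main} is the case $\ell=1$ of a local statement. Let $B_\ell$ be the ball of radius $\ell$ about the base point $o\in X$, and set
\[
\|\psi\|_{\KN(\ell)}^2=\sup_{T\text{ an $\ell$-tube}}\ v_\ell^{-1}\int_{T\cap B_{2\ell}}|\psi|^2 .
\]

\begin{theorem}[Local Kakeya--Nikodym estimates]\label{local}
Let $\psi$ be a joint eigenfunction on $X$ with parameter $\la\nu$. Let $\la^{-1}\le\ell\le1$, $2\le p\le p_c$ and $\theta=\theta(p)$. For every $\e>0$,
\begin{equation}\label{loc}
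\|\psi\|_{L^p(B_\ell)}\lesssim_\e\la^\e\,v_\ell^{-\frac12(1-\frac2p-\theta)}\|\psi\|_{L^2(B_{2\ell})}^{1-\theta}\|\psi\|_{\KN(\ell)}^\theta .
\end{equation}
\end{theorem}

Since $\|\psi\|_{\KN(\ell)}\le v_\ell^{-1/2}\|\psi\|_{L^2(B_{2\ell})}$, the inequality becomes stronger as $\theta$ increases.

\begin{theorem}[Necessary conditions]\label{sharp}
Let $\ell=\la^{-c}$ with $0\le c<1$. Suppose that \eqref{loc} holds with an exponent $\theta\ge0$ for all $\e>0$, $\la$ and $\psi$. Then $\theta\le\min\{\theta_1,\theta_3\}$. If $c>0$ and the restricted root system has type $A_r$, with the usual ordering, then also
\begin{equation}\label{typeA}
(d-m+1)\,\theta\le 4/p-(2m-d)\,\theta_1 .
\end{equation}
\end{theorem}

\begin{corollary}[Sharp estimates for $\SL(r+1,\R)$]\label{SL}
Let $X=\SL(r+1,\R)/\SO(r+1)$ and $\ell=\la^{-c}$ with $0<c<1$. Then \eqref{loc} holds with $\theta=1-2/p$ if and only if $p\le2+4/(r+1)$. For $r=2$, the largest admissible exponent is
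\[
\theta(p)=\begin{cases}1-2/p,&2\le p\le10/3,\\ 3/p-1/2,&10/3\le p\le4,\\ 7/p-3/2,&4\le p\le14/3.\end{cases}
\]
\end{corollary}

\subsection{Discussion and remarks}
Marshall observed that, as far as $L^p$ bounds are concerned, $X$ behaves like a product of $r$ manifolds of dimension $n/r$. The curves $\theta_1$ and $\theta_3$ fit this picture, and they meet at $p=2+4r/n$. Corollary \ref{SL} shows that the picture is incomplete. For $r=2$ the analogue of \eqref{BS} fails on small balls beyond $10/3$, although $2+4r/n=18/5$. The cause is a family of waves that focuses along a wall of the flat.

We use the eigenfunction as its own weight, as in \cite{LX}. That approach rests on the weighted estimate of Carbery, Iliopoulou and Wang \cite{CIW}, which is a consequence of refined decoupling \cite{GIOW}. As in Gao, Wu and Xi \cite{GWX}, refined decoupling is paired with a concentration norm that is carried through an induction on scales.

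In higher rank we decouple the blocks $\Sigma_1,\dots,\Sigma_r$ one after another. By itself this would stop at $p=2+4/(m+2)$ in type $A_r$. We save one dimension in the first block by a broad--narrow argument in the style of \cite{BG}, performed on a partial flag manifold. In the broad case the weight is spread along singular geodesics, and the frequencies can then be confined to a hyperplane. The curves $\theta_2$ and $\theta_3$ come from inserting the resulting estimate into a dyadic decomposition of the spectral projector, of the kind used in \cite{M16}.

\begin{remark}
Theorem \ref{sharp} concerns eigenfunctions on $X$, not those of a fixed compact quotient. We do not know whether $\theta_2$ is optimal when $\ell=1$, or for groups other than $\SL(3,\R)$.
\end{remark}

\begin{remark}\label{roots}
Since $\sum d_i=d$, we have $d/r\le m$. By Schur's lemma, $\sum_{\alpha>0}m_\alpha|\alpha|^{-2}\alpha\otimes\alpha$ is $d/r$ times the identity. Taking the trace over the span of $I$ gives $d_I<|I|d/r$, because some root is neither in this span nor orthogonal to it.
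\end{remark}

\subsection*{Structure of the paper}
Section \ref{prelim} sets up the decomposition, states two propositions, and proves a weighted decoupling inequality. Section \ref{sec3} proves the first proposition. Section \ref{sec4} proves the second and deduces Theorem \ref{local}. Section \ref{sec5} contains the examples for Theorem \ref{sharp}.

\subsection*{Notation}
Implicit constants may depend on $X$, $\Gamma$, the compact set containing $\nu$, and $\e$. In Sections \ref{prelim}--\ref{sec4} we put $L=\lceil\la^\e\rceil$, take $\la$ large, and write $A\lessapprox B$ for $A\lesssim L^CB$ with $C$ depending only on $X$. A quantity is \emph{negligible} if it is $O_N(\la^{-N})$ for every $N$. We write $\langle t\rangle=1+|t|$ and
\[
\gamma=\frac2{m+1},\qquad E=10n .
\]

\section{Wave decompositions and preliminaries}\label{prelim}

\subsection{Fourier analysis on $X$}
We follow \cite{H}. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ and $G=N\exp(\fa)K$, and identify $\fa^*$ with $\fa$ by the Killing form. Write $\mathfrak p=\fa\oplus\fq$. The space $\fq=\bigoplus_{\alpha>0}\fq_\alpha$ splits into the blocks $\fq^i=\bigoplus_{\alpha\in\Sigma_i}\fq_\alpha$. Let $H_1,\dots,H_r$ be the basis of $\fa$ dual to the simple roots.

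Let $K_0$ and $K_1$ be the centralizers in $K$ of $\fa$ and of $H_1$. Put $\cB=K/K_0$, with base point $b_0$. The projection $\pi\colon\cB\to K/K_1$ is $G$-equivariant, and its target has dimension $d_1$.

For $x=k\mathbf n\exp(H)o$ with $\mathbf n\in N$, and $b=kK_0$, put
\[
A(x,b)=H,\qquad \Phi(x,b)=\langle\nu,H\rangle,\qquad \mathcal F_b(x)=k\mathbf n\exp(\fa)o .
\]
The last set is a maximal flat through $x$. We have the cocycle identity $A(\mathbf gx,\mathbf gb)=A(x,b)+A(\mathbf go,\mathbf gb)$. The gradient of $\langle H,A(\cdot,kK_0)\rangle$ at $o$ is $\Ad(k)H$. For $Z\in\mathfrak k$,
\begin{equation}\label{grad}
\frac{d}{dt}\Big|_{t=0}\Phi\big(\mathbf n\exp(H)o,\exp(tZ)b_0\big)=-\langle Z,\Ad(\mathbf n)\nu\rangle .
\end{equation}
Since $\nu$ is regular, $\mathbf n\mapsto\Ad(\mathbf n)\nu-\nu$ is a diffeomorphism of $N$ onto its Lie algebra. Hence $(\nabla_b\Phi(x,b),A(x,b))$ is a coordinate system in $x$, and on compact sets
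\begin{equation}\label{flat}
|\nabla_b\Phi(x,b)-\nabla_b\Phi(y,b)|\sim\dist(y,\mathcal F_b(x)).
\end{equation}

The Helgason--Fourier transform $f\mapsto\tilde f$ is unitary from $L^2(X)$ onto $L^2(\fa^+\times\cB,|\mathbf c(\mu)|^{-2}d\mu\,db)$, with inverse
\begin{equation}\label{inv}
f(x)=\iint\tilde f(\mu,b)\,e^{\langle i\mu+\rho,A(x,b)\rangle}|\mathbf c(\mu)|^{-2}\,d\mu\,db .
\end{equation}
Away from the walls, $|\mathbf c|^{-2}$ is a symbol of order $d$. A \emph{multiplier} is an operator that multiplies $\tilde f$ by a bounded function of $(\mu,b)$. Convolution with a radial function $k$ is the multiplier given by its spherical transform $\hat k(\mu)$.

We also use Marshall's bound for spherical functions \cite[Theorem 1.3]{M16}. If $H$ is bounded and $\mu/\la$ lies in a compact regular set, then
\begin{equation}\label{sph}
|\varphi_\mu(\exp(H)o)|\lesssim\la^{-d/2}J(H)^{-1/2},\qquad J(H)=\prod_{\alpha>0}|\alpha(H)|^{m_\alpha}.
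\end{equation}
In polar coordinates the volume element is locally comparable to $J(H)\,dH\,dk$.

\begin{lemma}[Spectral localization]\label{spec}
Let $\psi$ be a joint eigenfunction with parameter $\mu_0$, where $\mu_0/\la$ lies in a compact subset of the open chamber. Let $\la^{-1}\le s\le1$, and let $\chi$ be supported in $B_{3s/2}$ with $\partial^j\chi=O(s^{-|j|})$. Then for every $N$,
\[
\big\|(s|\mu-\mu_0|)^N\widetilde{\chi\psi}\big\|_2\lesssim_N\|\psi\|_{L^2(B_{2s})}.
\]
\end{lemma}

\begin{proof}
Let $P$ run over homogeneous generators of the Weyl-invariant polynomials. Let $D$ be the invariant operator with multiplier $P(\mu)$ and order $j=\deg P$. Then $(D-P(\mu_0))^N(\chi\psi)$ is the $N$-fold commutator of $D$ with $\chi$, applied to $\psi$. Each of its terms has at most $N(j-1)$ derivatives on $\psi$ and at most $Nj$ derivatives in all. By interior elliptic estimates, its norm is $O(s^{-N}\la^{N(j-1)}\|\psi\|_{L^2(B_{2s})})$.

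The generators separate points of the closed chamber, are coordinates at regular points, and include $|\mu|^2$. Hence $\max_P\la^{1-\deg P}|P(\mu)-P(\mu_0)|\gtrsim|\mu-\mu_0|$, and the lemma follows.
\end{proof}

\begin{lemma}[Kernel bound]\label{kernel}
Let $\la^{-1/2}\le\delta\le L^{-1}$. Let $\Pi$ be a multiplier given by a bump function adapted to a ball of radius $\delta$ in the variables $(\mu/\la,b)$, centered over $\nu$. For $x,y$ in a compact set,
\[
|\Pi(x,y)|\lesssim_N(\la\delta)^n\langle\la\delta\dist(x,y)\rangle^{-N}.
\]
\end{lemma}

\begin{proof}
The kernel is an integral with phase $\langle\mu,A(x,b)-A(y,b)\rangle$, over a set of Plancherel measure $O((\la\delta)^n)$. Rescale the ball to unit size. By the coordinate property above, the gradient of the phase has size $\sim\la\delta\dist(x,y)$, and all higher derivatives are at most a constant times this. Integrate by parts.
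\end{proof}

\subsection{The decomposition}
It suffices to prove \eqref{loc} with $\lessapprox$. Normalize $\|\psi\|_{L^2(B_{2\ell})}=1$. Covering $B_{2\ell}$ by tubes shows that $\|\psi\|_{\KN(\ell)}^2\gtrsim\ell^{-n}$. If $\la\ell\le L^{100}$, then \eqref{loc} follows from the elliptic bound $\|\psi\|_{L^\infty(B_\ell)}^2\lesssim\la^n$. We therefore assume that $\la\ell>L^{100}$.

Two conventions are used below. First, all functions and weights are bounded by powers of $\la$, and negligible additive errors are omitted. Second, integrals over $X$ and suprema in $x$ are taken over a ball about $o$, whose radius may increase by one from the left side of an inequality to the right. Only $O_\e(1)$ inequalities are chained, so we remain in a fixed compact set.

For $L^{50}/\la\le s\le\ell$, let $\si(s)$ be the smallest power of $L^{-1}$ with $\la\si(s)^2\ge L^{13}/s$. Put $\si_*=\si(\ell)$. Fix a maximal $\si_*$-separated set $\cZ\subset\cB$ and a smooth partition of unity $\{\chi_\zeta\}_{\zeta\in\cZ}$ at that scale. Write $f_\zeta$ for the result of applying the multiplier $\chi_\zeta(b)$ to $f$.

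Let $\psi_0=\chi\psi$, with $\chi$ as in Lemma \ref{spec} for $s=\ell$, and with $0\le\chi\le1$ and $\chi=1$ on $B_\ell$. Let $\psi_1$ be the part of $\psi_0$ where $|\mu-\la\nu|\le L/\ell$. By that lemma and \eqref{inv}, $\psi_0-\psi_1$ is negligible in $L^2$ and locally uniformly. Split $\cZ$ into $O(L^{11d})$ sets of diameter at most $L^{-11}$. For one of these sets $\cZ_0$, put
\[
F=\sum_{\zeta\in\cZ_0}(\psi_1)_\zeta .
\]
By the triangle inequality, it is enough to estimate $\|F\|_{L^p(B_\ell)}$.

A \emph{wave of width $\Lambda\ge1$} is a function $f$ with $\|f\|_2\lesssim1$ whose transform is supported where $|\mu-\la\nu|\le\Lambda$ and $\dist(b,\cZ_0)\lesssim L^{-11}$. Thus $F$ is a wave of width $L/\ell$.

Choose coordinates near $\cZ_0$ in which $\pi$ is the projection onto the first $d_1$ variables. Take a cube of side $L^{-10}$ centered at a point of $\cZ_0$, and subdivide it $L$-adically down to side $\si_*$. For a cube $\tau$ of this grid, with center $b_\tau$, put
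\[
f_\tau=\sum_{\zeta\in\tau}f_\zeta,\qquad F_\tau=\sum_{\zeta\in\tau\cap\cZ_0}(\psi_1)_\zeta .
\]
At each scale, $\sum_\tau\|f_\tau\|_2^2\lesssim1$. Children of $\tau$ are denoted by $\tau'$. A wave of width $\Lambda$ will only be decomposed at scales $\si$ with
\begin{equation}\label{adm}
\si\le L^{-10},\qquad\la\si^2\ge L^{10}\Lambda .
\end{equation}
For $\Lambda\le2L^2/s$, this allows $\si(s)\le\si\le L^{-10}$.

Wave packets at scale $\si$ live on the unit balls of the metric
\[
D_{b,\si}(x,y)=\la\si|\nabla_b\Phi(x,b)-\nabla_b\Phi(y,b)|+\la\si^2\dist(x,y).
\]
In the coordinates $(\nabla_b\Phi,A)$ this metric is comparable to a norm, whose unit ball has volume $\sim v(\si):=(\la\si)^{-d}(\la\si^2)^{-r}$. For a cube $\tau$ of side $\si$, write $D_\tau=D_{b_\tau,\si}$ and
\[
\cA_\tau w(x)=v(\si)^{-1}\int\langle D_\tau(x,y)\rangle^{-E}w(y)\,dy .
\]
Clearly $\cA_\tau w(x)\le\langle D_\tau(x,x')\rangle^E\cA_\tau w(x')$ for $w\ge0$. Since $|b_\tau-b_{\tau'}|\lesssim\si$, we have $D_{\tau'}\lesssim L^{-1}D_\tau$. It follows that
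\begin{equation}\label{AA}
\cA_{\tau'}\cA_\tau w\lesssim\cA_{\tau'}w .
\end{equation}
Indeed, consider the kernel of the composition at $(x,y)$, and let $R=D_{\tau'}(x,y)$. The bound is trivial if $R\le1$. Otherwise, an intermediate point is either at $D_{\tau'}$-distance at least $R/2$ from $x$, or at $D_\tau$-distance $\gtrsim LR$ from $y$. Both regions contribute $O(v(\si/L)^{-1}R^{-E})$, because $E>d+2r$.

Finally, put
\[
W_\si=\sum_{\tau\text{ of side }\si}|F_\tau|^2,\qquad
\cM(\si)=\sup_{x,b}\int_{D_{b,\si}(x,y)\le1}W_\si(y)\,dy .
\]
Covering by unit balls gives $\int\langle D_{b,\si}(x,y)\rangle^{-E}W_\si(y)\,dy\lesssim\cM(\si)$. Theorem \ref{local} will be deduced from the next two propositions.

\begin{proposition}[Weighted estimate]\label{P1}
Let $L^{50}/\la\le s\le\ell$, and let $f$ be a wave of width $2L^2/s$. Then
\[
\int_{B_1}|f|^2|F|^{2\gamma}\lessapprox\big(v_s^{-1}\cM(\si(s))\big)^\gamma .
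\]
\end{proposition}

\begin{proposition}[Spreading of mass]\label{P2}
For $\si_*\le\si\le L^{-10}$,
\[
\cM(\si)\lesssim(\si_*/\si)^r\,v_\ell\,\|\psi\|_{\KN(\ell)}^2 .
\]
\end{proposition}

\subsection{The local model}
Fix a cube $\tau$ of side $\si>\si_*$ and a point $x_0$. Choose $\mathbf g\in G$ with $\mathbf go=x_0$ and $\mathbf gb_0=b_\tau$. For $Z\in\mathfrak k$ orthogonal to the Lie algebra of $K_0$, introduce coordinates $z=(u,h)\in\fq\times\fa$ and $\xi\in\fq$ by
\[
x=\mathbf g\exp\Big(\frac u{\la\si}+\frac h{\la\si^2}\Big)o,\qquad b=\mathbf g\exp(Z)b_0,\qquad \xi=\si^{-1}[Z,\nu].
\]
The points $\xi_{\tau'}$ corresponding to the $b_{\tau'}$ are bounded and $\gtrsim1/L$-separated. Define
\[
Q(\xi)=-\frac12\sum_{\alpha>0}\frac{|\xi_\alpha|^2}{\alpha(\nu)}\,\alpha,\qquad
|z|_\xi=L^{-1}|u+\nabla(h\cdot Q)(\xi)|+L^{-2}|h|,
\]
and let $\Omega(\xi)$ be the set of $(\xi',\eta)$ with $|\xi'-\xi|\lesssim L^{-1}$ and $|\eta-Q(\xi')|\lesssim L^{-2}$. Fix a Schwartz function $\omega$ with compact spectrum and with $\omega\ge1$ on the unit ball.

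\begin{lemma}[Local model]\label{model}
Let $f$ be a wave satisfying \eqref{adm}.
\begin{enumerate}
\item[(a)] We have $dx\sim v(\si)\,dz$ and $D_\tau(x_0,x)\sim|z|$. If $|z|,|z'|\le L^3$, then $\langle D_\tau(x,x')\rangle\sim\langle z-z'\rangle$ and $\langle D_{\tau'}(x,x')\rangle\sim\langle|z-z'|_{\xi_{\tau'}}\rangle$.
\item[(b)] There are a real function $\vartheta$ and Schwartz functions $g_{\tau'}$ with spectra in $\Omega(\xi_{\tau'})$ such that
\[
g_{\tau'}(z)=\mathbf 1_{|z|\le L^3}\,\omega(z/L^2)\,e^{-i\vartheta(z)}f_{\tau'}(x)
\]
up to an error that is negligible in $L^2\cap L^\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=\mathbf g\exp(V)o$, with $V=U+H\in\fq\oplus\fa$. By the cocycle identity,
\[
\Phi(x,b)-\Phi(x_0,b)=\langle V,\Ad(\exp Z)\nu\rangle+R(V,Z),
\]
where $R$ is smooth and $O(|V|^2)$. By \eqref{grad}, $\partial_ZR(H,0)=0$. Hence
\[
R(V,Z)-R(V,0)=O(|U||V||Z|+|V|^2|Z|^2).
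\]
Expanding $\Ad(\exp Z)\nu$ to second order, we obtain
\begin{equation}\label{taylor}
\la\Phi(x,b)-\la\Phi(x_0,b)=\vartheta(z)+u\cdot\xi+h\cdot Q(\xi)+\mathcal E(z,\xi),
\end{equation}
with $\mathcal E=O(\si|z|+|z|^2/(\la\si^2))$. For $|z|\lesssim L^3$, condition \eqref{adm} makes $\mathcal E$ and all its derivatives in $(z/L^3,\xi)$ of size $O(L^{-4})$. Differentiating \eqref{taylor} in $\xi$ and using \eqref{flat} gives (a).

By \eqref{inv} and \eqref{adm}, $e^{-i\vartheta}f_{\tau'}$ is a superposition, of total mass $\la^{O(1)}$, of functions $e^{i(u\cdot\xi+h\cdot Q(\xi))}c(z/L^3)$. Here $|\xi-\xi_{\tau'}|\lesssim1/L$, and $c$ ranges over a bounded subset of $C^\infty$. Cut $c$ off outside the unit ball and expand it in a Fourier series. The terms of frequency larger than $L$ are negligible, and the others move the spectrum by $O(L^{-2})$. Multiplying by $\omega(z/L^2)$ gives (b).
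\end{proof}

To pass from the model to $X$, we take a maximal set of centers $x_0$ that are $cL^2$-separated for $D_\tau$. The regions $|z|\le L^2$ cover the domain, and the functions $|\omega(z/L^2)|^2$ have bounded sum. We call this \emph{summing over centers}.

We use two standard Euclidean facts. A function with spectrum in a box is dominated by its rapidly decaying averages over the dual box. Functions with boundedly overlapping spectra of diameter $O(1/L)$ are almost orthogonal in $L^2(w)$, provided that $w(y)\lesssim\langle|y-y'|/L\rangle^{C}w(y')$.

Applying the first fact at $z=0$ gives
\begin{equation}\label{const}
|f_\tau|^2\lesssim\cA_\tau|f_\tau|^2 .
\end{equation}
Now apply the second fact in $u$, for each fixed $h$, and sum over centers. For any family of children of $\tau$ we obtain
\begin{equation}\label{orth}
\int\Big|\sum_{\tau'}f_{\tau'}\Big|^2k\lesssim\sum_{\tau'}\int|f_{\tau'}|^2k
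\end{equation}
whenever $0\le k(y)\lesssim\langle\la\si L^{-1}\dist(y,y')\rangle^Ek(y')$. This applies to $k=\langle D_{b,\si/L}(x,\cdot)\rangle^{-E}$ for any $x$ and $b$.

\subsection{A refined decoupling inequality}
We use the following form of the decoupling theorem.

\begin{theorem}[Bourgain--Demeter \cite{BD}]\label{BD}
Let $P$ be a definite quadratic form on $\R^k$, and let $2\le q\le2+4/k$. Suppose that the spectra of the functions $g_j$ lie within $O(\delta^2)$ of the graph of $P$, over boundedly overlapping $O(\delta)$-balls in a bounded set. Then $\|\sum g_j\|_q^2\lesssim_\e\delta^{-\e}\sum\|g_j\|_q^2$.
\end{theorem}

The estimate persists under affine changes of frequency, and in the presence of further, unconstrained variables. The next lemma adapts the arguments of \cite{GIOW,CIW} to the map $Q$. See \cite{CLPY} for a related weighted formulation.

\begin{lemma}[Weighted refined decoupling]\label{RD}
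Let $\xi_j\in\fq$ be bounded and $\gtrsim1/L$-separated. Suppose that their components in $\fq^1$ lie within $O(1/L)$ of an affine hyperplane of $\fq^1$. Let $g_j$ have spectrum in $\Omega(\xi_j)$, and put $\varpi_j(z)=L^{-d-2r}\langle|z|_{\xi_j}\rangle^{-E}$. For every bounded $w\ge0$,
\[
\int\Big|\sum_jg_j\Big|^2w^\gamma\lesssim L^\e\sum_j\int|g_j|^2(\varpi_j*w)^\gamma .
\]
\end{lemma}

\begin{proof}
Let $q=2+4/(m-1)$, so that $1-2/q=\gamma$.

\emph{Step 1.} We claim that $\ell^2$ decoupling into $\delta$-cubes holds in $L^q$ for the $O(\delta^2)$-neighborhood of the graph of $Q$, as long as the component $\xi^1$ stays within $O(\delta)$ of a hyperplane.

The form $Q_i=H_i\cdot Q$ is a sum of definite or semidefinite forms in the blocks $\xi^1,\dots,\xi^i$, and it is definite in $\xi^i$. Split $\xi^1$ into a component along the hyperplane and a $Q_1$-orthogonal component. Up to an affine function and an error $O(\delta^2)$, $Q_1$ is then a definite form in $d_1-1\le m-1$ variables. Theorem \ref{BD} decouples $\xi^1$ into $\delta$-cubes.

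Once $\xi^1,\dots,\xi^{i-1}$ lie in $\delta$-cubes, $Q_i$ is a definite form in the $d_i\le m-1$ variables $\xi^i$, up to the same kind of terms. Applying the theorem for $i=2,\dots,r$ proves the claim.

\emph{Step 2.} We may assume that $w$ and the $g_j$ are nonzero. Let $\varpi_j'$ be defined like $\varpi_j$, with exponent $2E$, and put
\[
V_j=(|g_j|^2*\varpi_j')\,(\varpi_j*w)^{\gamma-1},\qquad \mathsf m=\sum_j\int|g_j|^2(\varpi_j*w)^\gamma .
\]
Then $V_j(z)\le\langle|z-z'|_{\xi_j}\rangle^{3E}V_j(z')$. We have $|g_j|^2\lesssim|g_j|^2*\varpi_j'$, and the extra decay of $\varpi_j'$ absorbs the variation of $\varpi_j*w$. Therefore
\begin{equation}\label{two}
\sum_j\int|g_j|^qV_j^{1-q/2}\lesssim\mathsf m,\qquad\sum_j\int V_jw\lesssim\mathsf m .
\end{equation}

Fix a large integer $\mathsf N$. For an $\mathsf N$-adic cube $\kappa\subset\fq$ of side $\delta\in[\mathsf N^2/L,1]$, let $g_\kappa$ and $V_\kappa$ be the sums of $g_j$ and $V_j$ over $\xi_j\in\kappa$. Let $\xi_\kappa$ be its center. Tile space by translates $R$ of the box
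\[
\{|u+\nabla(h\cdot Q)(\xi_\kappa)|\le\mathsf N^2/\delta,\ |h|\le\mathsf N^2/\delta^2\}.
\]
For $\xi_j\in\kappa$, these boxes have diameter $O(1)$ in $|\cdot|_{\xi_j}$. Let $\omega_R$ be the affine copy of $\omega$ adapted to $R$. After parabolic rescaling, Step 1 applies to $\omega_Rg_\kappa$ and the children $\kappa'$ of $\kappa$. With H\"older's inequality, it gives
\[
\|\omega_Rg_\kappa\|_q^q\,V_\kappa^{1-q/2}\le C_\e\mathsf N^{\e/2}\sum_{\kappa'}\|\omega_Rg_{\kappa'}\|_q^q\,V_{\kappa'}^{1-q/2},
\]
where the $V$'s are evaluated at the center of $R$. Summing over $R$,
\[
\int|g_\kappa|^qV_\kappa^{1-q/2}\le C'_\e\mathsf N^{\e/2}\sum_{\kappa'}\int|g_{\kappa'}|^qV_{\kappa'}^{1-q/2},
\]
with $C'_\e$ independent of $\mathsf N$. Choose $\mathsf N$ so that $C'_\e\le\mathsf N^{\e/2}$, and iterate until each cube contains $O_{\mathsf N}(1)$ points.

With $g=\sum g_j$ and $V=\sum V_j$, we obtain $\int|g|^qV^{1-q/2}\lesssim L^\e\mathsf m$ from \eqref{two}. Finally,
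\[
\int|g|^2w^\gamma\le\Big(\int|g|^qV^{1-q/2}\Big)^{1-\gamma}\Big(\int Vw\Big)^\gamma\lesssim L^\e\mathsf m.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{sec3}

The projections $\pi(\tau)$ form an $L$-adic grid in $\R^{d_1}$. For cubes $S_1,S_2$ of this grid with sides at least $\si$, define
\[
W_{\si,S_2}=\sum_{\pi(\tau)\subset S_2}|F_\tau|^2,\qquad
I_\si(S_1,S_2)=\sum_{\pi(\tau)\subset S_1}\int|f_\tau|^2(\cA_\tau W_{\si,S_2})^\gamma ,
\]
where $\tau$ has side $\si$. Write $S_1\sim S_2$ if the closures meet. In the next two subsections we assume that $\si>\si(s)$.

\subsection{The narrow step}

\begin{lemma}\label{narrow}
If $S_1$ and $S_2$ have side $\si$, then
\[
I_\si(S_1,S_2)\lesssim L^\e\sum_{S_1'\sim S_2'}I_{\si/L}(S_1',S_2')+L^{C}\sum_{S_1'\not\sim S_2'}I_{\si/L}(S_1',S_2'),
\]
where $S_i'$ runs over the children of $S_i$, and $C$ depends only on $X$.
\end{lemma}

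\begin{proof}
Fix $\tau$ with $\pi(\tau)=S_1$. Let $f_{\tau,S'}$ be the sum of the $f_{\tau'}$ with $\pi(\tau')=S'$, and define $F_{\tau_2,S'}$ likewise. Put
\[
w_{S_2'}=\cA_\tau\sum_{\pi(\tau_2)=S_2}|F_{\tau_2,S_2'}|^2 .
\]
Then $|f_\tau|\le\sum|f_{\tau,S_1'}|$. By Minkowski's inequality, $(\cA_\tau W_{\si,S_2})^{1/2}\le\sum w_{S_2'}^{1/2}$.

At a given point, call a term in either sum significant if it is at least $L^{-d_1}$ times the largest term of that sum. If some significant $S_1'$ and $S_2'$ are not adjacent, then $|f_\tau|^2(\cA_\tau W_{\si,S_2})^\gamma\le L^C|f_{\tau,S_1'}|^2w_{S_2'}^\gamma$ for this pair. Otherwise each sum has at most $3^{d_1}$ significant terms. The same bound then holds with a constant in place of $L^C$, for the pair of largest terms, which are adjacent.

Now fix a pair $(S_1',S_2')$, and write $w=w_{S_2'}$. In the local model at any center, the points $\xi_{\tau'}$ with $\pi(\tau')=S_1'$ have their $\fq^1$ components in a ball of radius $O(L^{-1}+\si)$. This is because $\mathbf g$ preserves the fibration $\pi$, whose differential at $b_0$ is the projection to the first block.

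Apply Lemma \ref{RD} with the weight $w_0=w\mathbf 1_{|z|\le L^3}$. By Lemma \ref{model}(a), $\varpi_{\tau'}*w_0\lesssim\cA_{\tau'}w$ for $|z|\le L^3$. Summing over centers,
\[
\int|f_{\tau,S_1'}|^2w^\gamma\lesssim L^\e\sum_{\pi(\tau')=S_1'}\int|f_{\tau'}|^2(\cA_{\tau'}w)^\gamma .
\]
By \eqref{AA} and \eqref{orth}, $\cA_{\tau'}w\lesssim\cA_{\tau'}W_{\si/L,S_2'}$. Sum over $\tau$.
\end{proof}

\subsection{The broad step}

\begin{lemma}\label{broad}
Suppose that $S_1$ and $S_2$ have side $\si_0\ge\si$ and are at distance at least $L\si_0$. Then $I_\si(S_1,S_2)\lesssim L^\e I_{\si/L}(S_1,S_2)$.
\end{lemma}

\begin{proof}
Fix $\tau$ with $\pi(\tau)\subset S_1$, and put $w=\cA_\tau W_{\si,S_2}$. Choose $b_2$ with $\pi(b_2)\in S_2$, and let $\Delta=|\pi(b_\tau)-\pi(b_2)|$. Thus $L\si_0\le\Delta\lesssim L^{-10}$.

Let $Y$ be the gradient of $\langle H_1,A(\cdot,b_2)\rangle$. By equivariance, $Y$ depends only on $\pi(b_2)$. It is therefore tangent to the flats $\mathcal F_b(x)$ whenever $\pi(b)=\pi(b_2)$, and on these flats $\nabla_b\Phi(\cdot,b)$ is constant. Consequently, for every $b$,
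\begin{equation}\label{Y}
Y\nabla_b\Phi(\cdot,b)=O(|\pi(b)-\pi(b_2)|)\quad\text{in every $C^j$ norm}.
\end{equation}
Put $t_0=L/(\la\si\Delta)\le1/(\la\si^2)$. For $|t|\le L$, let $x_t$ be the image of $x$ under the flow of $Y$ at time $t_0t$.

\emph{Step 1: the weight is spread along the flow.} Let $\pi(\tau_2)\subset S_2$, and let $b$ lie in the support of $\tilde F_{\tau_2}$. By \eqref{Y}, the function
\[
t\longmapsto\la\Phi(x_t,b)-\la\Phi(x_t,b_{\tau_2})
\]
has first derivative $O(\la t_0\si\si_0)=O(1)$. Its $j$-th derivative is $O(t_0^{j-1})$, and $t_0\le L^{-10}$.

The Fourier series argument of Lemma \ref{model} now applies on $|t|\le L$. It shows that $e^{-i\la\Phi(x_t,b_{\tau_2})}F_{\tau_2}(x_t)$ agrees there, up to a negligible error, with a function of bounded spectrum. Hence
\[
W_{\si,S_2}(x)\lesssim\int_{-L}^L\langle t\rangle^{-3E}W_{\si,S_2}(x_t)\,dt .
\]
By \eqref{Y} again, the flow changes the first term of $D_\tau(x,y)$ by at most
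\[
C\la\si\cdot t_0L\cdot\Delta\dist(x,y)=CL^2\dist(x,y)\lesssim\la\si^2\dist(x,y).
\]
Thus $D_\tau(x_t,y_t)\lesssim D_\tau(x,y)$. Applying $\cA_\tau$ and changing variables, we find
\begin{equation}\label{spread}
w(x)\lesssim\int_{-L}^L\langle t\rangle^{-3E}w(x_t)\,dt .
\end{equation}

\emph{Step 2: the flow in the local model.} Fix a center $x_0$. Under $\mathbf g^{-1}$, the vector $Y(x_0)$ becomes $\Ad(k)H_1$, where $kK_1$ is at distance $\sim\Delta$ from the base point. So it equals $H_1+\Delta\mathbf v+O(\Delta^2)$, with $\mathbf v\in\fq^1$ and $|\mathbf v|\sim1$.

Let $P(x)$ be the $\xi$-gradient of \eqref{taylor} at $\xi=0$. Then $P=u+O(1)$ for $|z|\le L^3$, and $dP=du$ at $x_0$. By \eqref{Y}, $t_0YP=O(L)$ in $C^1$. If $|z|\le L^2$, then $\dist(x_t,x_0)\lesssim L^{-8}$, and so
\[
\frac d{dt}P(x_t)=L\mathbf v+O(L^{-7}).
\]
Also $\la\si^2\dist(x_t,x)\lesssim|t|$. Hence $x_t$ is at $D_\tau$-distance $O(\langle t\rangle)$ from the point with coordinates $(u+Lt\mathbf v,h)$. Put $w_0=w\mathbf 1_{|z|\le L^3}$. For $|z|\le L^2$, \eqref{spread} gives
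\[
w(z)\lesssim\bar w(z):=\int_\R\langle t\rangle^{-2E}w_0(u+Lt\mathbf v,h)\,dt .
\]

\emph{Step 3: reduction to hyperplanes.} The weight $\bar w^\gamma$ varies slowly at scale $L$ along $\mathbf v$. Group the children $\tau'$ according to the integer part of $L\,\xi_{\tau'}\cdot\mathbf v$. By one-dimensional orthogonality, the groups are almost orthogonal in $L^2(\bar w^\gamma)$.

Since $\mathbf v\in\fq^1$, Lemma \ref{RD} applies to each group. Moreover, $\varpi_{\tau'}*\bar w\lesssim\varpi_{\tau'}*w_0$, because $|(L\mathbf v,0)|_\xi\lesssim1$. Summing over centers,
\[
\int|f_\tau|^2w^\gamma\lesssim L^\e\sum_{\tau'}\int|f_{\tau'}|^2(\cA_{\tau'}w)^\gamma .
\]
As before, \eqref{AA} and \eqref{orth} give $\cA_{\tau'}w\lesssim\cA_{\tau'}W_{\si/L,S_2}$.
\end{proof}

\subsection{Iteration}
Let $S$ be the projection of the top cube. By \eqref{const}, $\int|f|^2|F|^{2\gamma}\lesssim I_{L^{-10}}(S,S)$.

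Starting from $(S,S)$, apply Lemma \ref{narrow} repeatedly. Stop working on a pair when its distance is at least $L$ times its side, or when the scale $\si(s)$ is reached. In the first case, continue with Lemma \ref{broad} down to the scale $\si(s)$.

The children of a non-adjacent pair satisfy the stopping condition, so the factor $L^C$ occurs at most twice along each branch. There are at most $1/\e$ steps, so the factors $L^\e$ contribute at most $L$. A stopped pair has distance $O(L^2)$ times its side. Hence each cube $S_1$ occurs with $O(L^{2d})$ partners. With $\si=\si(s)$, we conclude that
\[
\int|f|^2|F|^{2\gamma}\lessapprox\sum_{\tau\text{ of side }\si}\int|f_\tau|^2(\cA_\tau W_\si)^\gamma\lesssim\big(v(\si)^{-1}\cM(\si)\big)^\gamma .
\]
Since $v_s\lessapprox v(\si(s))$, this proves Proposition \ref{P1}.\qed

\section{Proof of Proposition \ref{P2} and Theorem \ref{local}}\label{sec4}

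\subsection{Proof of Proposition \ref{P2}}
We use a theorem of Wongkew \cite{W}. If a real algebraic variety in $\R^n$ has codimension $r$, then its $\delta$-neighborhood meets each unit ball in measure $O(\delta^r)$. The constant depends only on $n$ and on the degrees of the defining polynomials.

\begin{lemma}\label{trace}
Let $\|\cdot\|$ be a norm on $\fq\times\fa$ with $\|z\|\ge|h|$. Suppose that $g$ has spectrum in $\{|\eta-Q(\xi)|\lesssim1/L\}$. Then, uniformly in the norm,
\[
\int_{\|z\|\lesssim1}|g|^2\lesssim L^{-r}\int|g|^2\langle\|z\|/L\rangle^{-E}.
\]
\end{lemma}

\begin{proof}
The dual norm of $(0,\eta)$ is at most $|\eta|$. Make a linear change of variables after which $\|\cdot\|$ is comparable to the Euclidean norm. Then $g'=g\,\omega(\cdot/L)$ has spectrum within $O(1/L)$ of a variety of codimension $r$, defined by quadratic equations.

Split $g'=\sum g'_j$ according to unit frequency cubes. By local orthogonality, Cauchy--Schwarz and Wongkew's theorem,
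\[
\int_{|z|\lesssim1}|g'|^2\lesssim\sum_j\|g_j'\|_\infty^2\lesssim L^{-r}\sum_j\|g_j'\|_2^2=L^{-r}\|g'\|_2^2.\qedhere
\]
\end{proof}

Let $\si>\si_*$, and let $R$ be the unit ball of $D_{b,\si}$ about a point $x$. For each cube $\tau$ of side $\si$, take a maximal set of centers $x_0\in R$ that are $cL^2$-separated for $D_\tau$.

The local model at $x_0$ uses normal coordinates $V$. In these coordinates $\mathcal F_b(x_0)$ is a linear subspace $\fa'$. By \eqref{flat}, $D_{b,\si}(x_0,\cdot)$ is comparable to the norm
\[
\|z\|=\la\si\dist(V,\fa')+\la\si^2|V|\ge|h| .
\]
In particular, $R\subset\{\|z\|\lesssim1\}$ and $D_{b,\si/L}(x,\cdot)\lesssim\langle\|z\|/L\rangle$. Apply Lemma \ref{trace} to the model of $F_\tau$, and sum over centers and over $\tau$. Using \eqref{orth} afterwards, we get
\[
\int_RW_\si\lesssim L^{-r}\int\langle D_{b,\si/L}(x,y)\rangle^{-E}W_\si(y)\,dy\lesssim L^{-r}\cM(\si/L).
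\]
Thus $\cM(\si)\lesssim(\si_*/\si)^r\cM(\si_*)$.

It remains to bound $\cM(\si_*)$. We have $W_{\si_*}\lesssim\sum_\zeta|(\psi_1)_\zeta|^2$. Let $\Pi_\zeta$ be the multiplier $\chi_\zeta(b)\chi_0((\mu-\la\nu)/(\la\si_*))$, where $\chi_0$ is a bump function equal to one on the unit ball. Then $(\psi_1)_\zeta=\Pi_\zeta\psi_0$ up to a negligible error.

Let $R$ be a unit ball of $D_{b,\si_*}$, and let $R^+$ be its $L/(\la\si_*)$-neighborhood. By Lemma \ref{kernel} and Plancherel's theorem,
\[
\int_RW_{\si_*}\lesssim\sum_\zeta\|\Pi_\zeta(\mathbf 1_{R^+}\psi_0)\|_2^2\lesssim\int_{R^+}|\psi_0|^2 .
\]
Since $\la\si_*^2\ge L^{13}/\ell$, the set $R^+$ lies in a single $\ell$-tube. The last integral is therefore at most $v_\ell\|\psi\|_{\KN(\ell)}^2$.\qed

\subsection{Proof of Theorem \ref{local}}
Put $a=p/2-1$ and $\beta=p\theta/2$. The conditions $\theta\le\theta_1,\theta_2,\theta_3$ read
\begin{equation}\label{conds}
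\beta\le a,\qquad\frac\beta\gamma+\frac{m'}2(a-\beta)\le1,\qquad r\beta+da\le2r .
\end{equation}
We must show that
\begin{equation}\label{goal}
\int_{B_\ell}|F|^p\lessapprox v_\ell^{\beta-a}\|\psi\|_{\KN(\ell)}^{2\beta}.
\end{equation}
The right side is $\gtrsim1$, so the set where $|F|\le1$ is harmless. By \eqref{inv} and Cauchy--Schwarz, $|F|^2\lessapprox\la^d\ell^{-r}$. It therefore suffices to treat a single level set
\[
U=\{x\in B_\ell:\ \cH\le|F(x)|^2<2\cH\},\qquad1\le\cH\lessapprox\la^d\ell^{-r}.
\]
Define
\[
\mathcal K_s=(\ell/s)^{(d+r)/2}\|\psi\|_{\KN(\ell)}^2,\qquad\mathcal D_s=\ell^{-r}(\la/s)^{d/2}=v_\ell^{-1}(\ell/s)^{d/2}.
\]
We claim that for some $s\le\ell$,
\begin{equation}\label{three}
\cH|U|\lessapprox(s/\ell)^r\min\big\{1,\ (\mathcal K_s/\cH)^\gamma,\ (\mathcal D_s/\cH)^{2/m'}\big\}.
\end{equation}
Assume this for the moment. By the first two conditions in \eqref{conds}, we may take a weighted geometric mean of the three bounds to obtain
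\[
\cH^{1+a}|U|\lessapprox(s/\ell)^r\mathcal K_s^\beta\mathcal D_s^{a-\beta}=(s/\ell)^{r-\frac{r\beta+da}2}\,v_\ell^{\beta-a}\|\psi\|_{\KN(\ell)}^{2\beta}.
\]
The third condition then gives \eqref{goal}.

\emph{Choice of $s$.} Let $\Theta\ge0$ be the Fourier transform of a smooth function supported in the unit ball of $\fa$, with $\Theta\ge1$ on the unit ball. Let $k$ be the radial function whose spherical transform is the sum of $\Theta(\ell L^{-1}(\mu-\la\nu))$ over the Weyl translates of $\mu$. By the Paley--Wiener theorem, $k$ is supported in $B_{\ell/L}$.

Up to a negligible error, $k$ is a superposition of the $\varphi_\mu$ with $|\mu-\la\nu|\le L^2/\ell$, of total mass $\lessapprox\la^d\ell^{-r}$. So \eqref{sph} gives
\begin{equation}\label{kbound}
|k(\exp(H)o)|\lessapprox\ell^{-r}\la^{d/2}J(H)^{-1/2}.
\end{equation}
Let $\Pi\ge0$ be a multiplier as in Lemma \ref{kernel}, with $\delta\sim L^{-11}$, that equals one on the support of $\tilde F$. We denote convolution operators by their kernels. Suppose that $k'$ is radial and $|k'|\le|k|$. Then \eqref{sph} and \eqref{kbound} show that, on the support of $\Pi$,
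\begin{equation}\label{mult}
|\hat k'|\lessapprox\ell^{-r}\,\big|\{H\in\fa:\ k'(\exp(H)o)\ne0\}\big| .
\end{equation}

The multiplier $\Pi k$ is nonnegative, and it is at least one on the support of $\tilde F$. Hence $\cH|U|\lesssim\|\mathbf 1_U\Pi k\mathbf 1_U\|_{2\to2}$. Put $s_0=L^{50}/\la$, and write $k=\sum k_s$ using smooth radial cutoffs, with $s=2^js_0\le\ell$. Here $k_s$ is supported in $B_{3s/2}$, and it vanishes on $B_{s/2}$ if $s>s_0$. For some $s$,
\[
\cH|U|\lessapprox\|\mathbf 1_U\Pi k_s\mathbf 1_U\|_{2\to2}.
\]

\emph{The first two bounds.} By \eqref{mult}, $|\hat k_s|\lessapprox(s/\ell)^r$ on the support of $\Pi$. This is the first bound in \eqref{three}.

Lemma \ref{spec}, applied to each $\varphi_\mu$, shows that $\hat k_s$ is negligible in $L^2$ outside $|\mu-\la\nu|\le2L^2/s$. Therefore
\[
\cH|U|\lessapprox(s/\ell)^r\sup_f\int_U|f|^2,
\]
where $f$ ranges over waves of width $2L^2/s$. By Propositions \ref{P1} and \ref{P2},
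\[
\cH^\gamma\int_U|f|^2\lessapprox\big((s/\ell)^{r/2}v_s^{-1}v_\ell\|\psi\|_{\KN(\ell)}^2\big)^\gamma=\mathcal K_s^\gamma .
\]
This is the second bound.

\emph{The third bound.} If $s=s_0$, then $\cH\lessapprox\mathcal D_s$, and the first bound suffices. Let $s>s_0$ and $0<\delta<1$. We first check that
\begin{equation}\label{sub}
|\{H:\ |H|\sim1,\ J(H)\le\delta\}|\lesssim\delta^{1/m'}\log^r(2/\delta).
\end{equation}
In the positive chamber, list the values of the simple roots as $x_1\le\dots\le x_r\sim1$. Let $I_j$ consist of the $j$ simple roots with the smallest values. Then
\[
J(H)\sim\prod_{j<r}(x_j/x_{j+1})^{d_{I_j}}\ge\prod_{j<r}(x_j/x_{j+1})^{m'j}\sim(x_1\cdots x_{r-1})^{m'},
\]
and \eqref{sub} follows.

Split $k_s$ according to whether $J(H)>\delta s^d$. By \eqref{kbound}, the part where this holds is $\lessapprox\mathcal D_s\delta^{-1/2}$ pointwise. The same is true after composing with $\Pi$, by Lemma \ref{kernel}. For the other part we use \eqref{mult} and \eqref{sub}. Altogether,
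\[
\cH|U|\lessapprox\mathcal D_s\delta^{-1/2}|U|+(s/\ell)^r\delta^{1/m'}\log^r(2/\delta).
\]
Take $\delta=(L^C\mathcal D_s/\cH)^2$, with $C$ large enough that the first term is absorbed by the left side. If this number is at least one, use the first bound instead. This proves \eqref{three}, and with it Theorem \ref{local}. Theorem \ref{main} follows by covering $M$ with finitely many unit balls.\qed

\section{Sharpness examples}\label{sec5}

We now prove Theorem \ref{sharp}. With $a=p/2-1$ and $\beta=p\theta/2$, the assumed inequality is
\begin{equation}\label{test}
\int_{B_\ell}|\psi|^p\lesssim_\e\la^\e\,v_\ell^{\beta-a}\Big(\int_{B_{2\ell}}|\psi|^2\Big)^{1+a-\beta}\|\psi\|_{\KN(\ell)}^{2\beta}.
\end{equation}

\begin{example}[A plane wave]
The function $\psi=e^{\langle i\la\nu+\rho,A(x,b_0)\rangle}$ has modulus $\sim1$ on $B_2$. So \eqref{test} gives $1\lesssim\la^\e(\la\ell)^{d(a-\beta)/2}$. Thus $\beta\le a$, that is, $\theta\le\theta_1$.
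\end{example}

The other two examples share one computation. Let $L$ now be a small fixed power of $\la$, and define $\si$ by $\la\si^2=L^2/\ell$. Choose the power so that $\si L^{10}\le1$ and, if $c>0$, also $\ell L^{10}\le1$.

Let $b(\xi)=\exp(Z)b_0$, where $\xi=\si^{-1}[Z,\nu]$. For $x=\mathbf n\exp(H)o$, put
\[
h=\la\si^2H,\qquad u=\la\nabla_\xi\Phi(x,b(\xi))|_{\xi=0}.
\]
By \eqref{grad}, $u$ depends only on $\mathbf n$. On $B_{2\ell}$ we have $|h|\lesssim L^2$. An $\ell$-tube has measure $\sim L^{d+2r}$ with respect to $du\,dh$.

Write $Z=\sum(X_\alpha+\bar X_\alpha)$, where $X_\alpha$ lies in the root space of $\alpha$ and the bar denotes the Cartan involution. To first order in $Z$, the $N$-component of $\exp(-Z)\exp H$ is $\exp\sum(e^{2\alpha(H)}-1)X_\alpha$. Differentiating \eqref{grad} once more (compare \cite{DKV}) therefore gives
\[
\la\Phi(x,b(\xi))=\la\Phi(x,b_0)+u\cdot\xi-\sum_{\alpha>0}t_\alpha|\xi_\alpha|^2+O(\si(|u|+|h|))
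\]
in $C^\infty_\xi$, where
\[
t_\alpha=\la\si^2\,\frac{e^{2\alpha(H)}-1}{4\alpha(\nu)} .
\]

Let $\mathfrak v\subset\fq$ be a subspace of dimension $\kappa$, and write $u=u'+u''\in\mathfrak v\oplus\mathfrak v^\perp$. Suppose that in suitable coordinates on $\mathfrak v$,
\begin{equation}\label{diag}
\sum_\alpha t_\alpha|\xi_\alpha|^2=\sum_{j=1}^\kappa t_j\xi_j^2+O(L^{-1})|\xi|^2,\qquad|t_j|\sim|\beta_j(h)|,
\end{equation}
where the $\beta_j$ are roots spanning a space of dimension $\varrho$. For a bump function $\chi\ge0$, consider the joint eigenfunction
\[
\psi(x)=\int_{\mathfrak v}\int_{\mathfrak v^\perp}e^{\langle i\la\nu+\rho,A(x,b(\xi'+L^{-2}\xi''))\rangle}\chi(\xi',\xi'')\,d\xi''\,d\xi' .
\]
It is rapidly decaying for $|u|\ge L^3$. To see this, integrate by parts in $\xi'$ or in $\xi''$, according to which of $|u'|$ and $|u''|$ is larger.

For $|u|\le L^3$, the phase is $\sum(u_j\xi_j'-t_j\xi_j'^2)+L^{-2}u''\cdot\xi''$, up to a constant and a function that is bounded in $C^\infty$. The one-dimensional dispersive estimate then gives
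\begin{equation}\label{disp}
|\psi|\lesssim_N\langle u''/L^2\rangle^{-N}\prod_j\langle t_j\rangle^{-1/2}\big\langle u_j/\langle t_j\rangle\big\rangle^{-N}.
\end{equation}
Also $|\psi|\gtrsim1$ when $u'$, $u''/L^2$, $h/L^2$ and all the $t_j$ are small. With respect to $du\,dh$, it follows that
\[
\int_{B_\ell}|\psi|^p\gtrsim L^{2(d-\kappa)+2(r-\varrho)},\qquad\int_{B_{2\ell}}|\psi|^2\lesssim L^{2(d-\kappa)+2r}.
\]

A ball of radius $(\ell/\la)^{1/2}$ has size $L$ in $u$. By \eqref{disp}, the average of $|\psi|^2$ over such a ball is $O(\prod_j(L+|\beta_j(h)|)^{-1})$. The points with $|u|\le L^3$ and with $h$ in a given cube of side $L$ form a set of diameter $O(\ell/L)$ in $X$. This set occupies a fraction $O(L^{-r})$ of any $\ell$-tube. Summing over the cubes gives
\[
\|\psi\|_{\KN(\ell)}^2\lesssim L^{-\kappa-\varrho}\log^rL .
\]
Inserting the three estimates into \eqref{test}, we obtain
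\begin{equation}\label{nec}
(d-\kappa+\varrho)\,\beta\le2\varrho-(2\kappa-d)\,a .
\end{equation}

\begin{example}[Focusing at a point]
Take $\mathfrak v=\fq$. Then \eqref{diag} holds with $\kappa=d$ and $\varrho=r$, for every $\ell\le1$. So \eqref{nec} gives $\theta\le\theta_3$.
\end{example}

\begin{example}[Focusing along a wall]
Suppose that $c>0$ and that the positive roots are $\alpha_{ij}$, $1\le i<j\le r+1$. They have a common multiplicity, so we may identify the spaces $\fq_{\alpha_{ij}}$ isometrically. Let $\mathfrak v$ be defined by
\[
\frac{\xi_{1j}}{\sqrt{\alpha_{1j}(\nu)}}=\frac{\xi_{j,r+1}}{\sqrt{\alpha_{j,r+1}(\nu)}}\quad(1<j\le r),\qquad\xi_{ij}=0\quad(1<i<j\le r).
\]
Its dimension is $d_1=m$. We have $t_\alpha=\alpha(h)/(2\alpha(\nu))+O(\ell L^2)$ and $\alpha_{1j}+\alpha_{j,r+1}=\alpha_{1,r+1}$. Hence \eqref{diag} holds with every $\beta_j$ equal to $\alpha_{1,r+1}$. Taking $\kappa=m$ and $\varrho=1$ in \eqref{nec} gives \eqref{typeA}.
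\end{example}

This completes the proof of Theorem \ref{sharp}. With $\theta=\theta_1$, condition \eqref{typeA} is equivalent to $p\le2+4/(m+1)$. For $\SL(3,\R)$ we have $d=3$, $m=2$ and $m'=1$, so \eqref{typeA} says exactly that $\theta\le\theta_2$. Together with Theorem \ref{local}, this proves Corollary \ref{SL}.

\end{document}
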